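# A short proof of the torsion bound for zero-cycles on Severi–Brauer flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** C-Ramachandran and Hogadi proved that the group of degree-zero zero-cycles on a Severi–Brauer flag variety is killed by $\gcd(d,n/d)$. We give a one-page proof over any field, using one pencil of matrices and Sylow's theorem. It does not assume Panin's theorem on Severi–Brauer varieties, which comes out as a special case. We also prove that the group vanishes over local and global fields.

## 1. Introduction

Let $A$ be a central simple algebra of index $n$ over a field $F$. Let $X$ be the variety of flags of right ideals of $A$ of reduced dimensions $0<n_1<\dots<n_k<\deg A$. Put
$$d=\gcd(n_1,\dots,n_k,n),\qquad A_0(X)=\ker\bigl(\deg\colon \mathrm{CH}_0(X)\to\mathbb Z\bigr).$$

**Theorem A.** *The group $A_0(X)$ is killed by $\gcd(d,n/d)$.*

**Theorem B.** *If $F$ is a local or global field, then $A_0(X)=0$.*

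**Previous results.** Panin [Pa] proved that $A_0=0$ for Severi–Brauer varieties, and Krashen [K1] extended this to $d=1$ and to some cases with $d=2$. Both had restrictions on the base field. Chernousov and Merkurjev [CM] gave a treatment valid in all characteristics. Krashen also computed the index of $X$ when $F$ is perfect or $\operatorname{char}F\nmid n$ [K1, Lemma 7.1], and gave torsion bounds for algebras of period 2 [K2].

Theorem A is the main theorem of C-Ramachandran and Hogadi [RH, Theorem 1.3], and it is the best general bound I know. Their proof has two halves.

- The bound $d$ uses index reduction, birational theorems on symmetric powers and twisted Grassmannians, birational invariance of $A_0$, an induction over the primary decomposition, and the vanishing theorem of [CM].
- The bound $n/d$ uses Krashen's index computation and a lift to characteristic zero.

The first half can be shortened by applying the fibration estimates of [K2, §3] to $X\times\mathrm{SB}(A)$. That shortcut still takes Panin's theorem, in all characteristics, as an input.

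**What is new.** Section 2 proves Theorem A in full without any of these inputs. It uses only proper push-forward and flat pull-back of cycles, and three textbook facts about simple algebras. The argument takes place on $X$ itself. Its main step joins a generator of a splitting field to a *scalar* matrix, which treats splitting fields of all degrees at once.

Theorem B is stated as [RH, Theorem 1.2], but the argument there has a gap. The proof of [RH, Lemma 7.4] needs the index of an algebra to drop from a field $K$ to $K(t)[x]/((1-t)g(x)+ts(x))$. This equation is linear in $t$, so the field is $K(x)$ and the index does not change. Section 3 gives a different proof. It is not needed for Theorem A.

**Borrowed ideas.** Attaching cycle classes to fields and moving the fields in families is the viewpoint of [CM]. Lemma 1 is standard (see [K1, §4]). Deforming maximal subfields underlies the proofs of Panin's theorem in [K1] and [CM]. Lifting a multiple of a point to an extension field is the device of [K2, §3]. Lemma 4 is a wreath-product argument of a familiar kind (compare [BS]).

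## 2. Proof of Theorem A

Let $D$ be the division algebra equivalent to $A$. We use the following facts, which hold over every base field [Pi, Ch. 13], [KMRT, §1].

* **(a)** $A$ has a separable splitting field of degree $n$. We fix one and call it $E$.
* **(b)** A finite extension $L/F$ splits $A$ if and only if it embeds in an algebra of degree $[L:F]$ that is Brauer equivalent to $A$. In particular, $n$ then divides $[L:F]$.
* **(c)** For any field $L\supset F$, write $A_L=\operatorname{End}_\Delta(V)$ with $\Delta$ a division algebra. Its degree $\operatorname{ind}A_L$ divides $n$. The right ideals of $A_L$ are the $\operatorname{Hom}_\Delta(V,W)$ for subspaces $W\subset V$, of reduced dimension $\operatorname{ind}A_L\cdot\dim_\Delta W$.

By (c), $X(L)\neq\emptyset$ if and only if $\operatorname{ind}A_L\mid d$, and then $A_L^\times$ acts transitively on $X(L)$. Call a finite extension $L/F$ *admissible* if $X(L)\ne\emptyset$.

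**Lemma 1.** *For admissible $L$, the class $\langle L\rangle=x_*[\operatorname{Spec}L]\in \mathrm{CH}_0(X)$ does not depend on $x\in X(L)$.*

*Proof.* Any other point is $ax$ with $a\in A_L^\times$. The rational map $t\mapsto(1-t+ta)x$ extends to a morphism $\mathbb P^1_L\to X$ that sends $0$ to $x$ and $1$ to $ax$. ∎

So a closed point $x$ has class $\langle F(x)\rangle$, and
$$\langle M\rangle=[M:L]\,\langle L\rangle\quad\text{for admissible }L\subset M. \tag{1}$$

**Lemma 2.** *If a finite simple extension $L=F(a)$ splits $A$, then $\langle L\rangle\in\mathbb Z\langle E\rangle$.*

*Proof.* Write $E=F(u)$ and $[L:F]=sn$. By (b), embed $L$ in $M_s(D)$ and $E$ in $D$, and view $u$ as a scalar matrix. Let $\Phi(t,T)\in F[t,T]$ be the reduced characteristic polynomial of
$$w=(1-t)a+tu\in M_s(D)\otimes_F F(t).$$
It is monic of degree $sn$ in $T$. Moreover $\Phi(0,T)$ is the minimal polynomial of $a$, and $\Phi(1,T)$ is the $s$-th power of the minimal polynomial of $u$.

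Since $\Phi(0,T)$ is irreducible, $\Phi$ is irreducible over $F(t)$ by Gauss's lemma. So $F(t)[w]$ is a field of degree $sn$ over $F(t)$, and it splits $A$ by (b). Let $C$ be the regular projective curve with this function field. Then $X$ has an $F(C)$-point, which extends to a morphism $C\to X$.

The fibres of $t\colon C\to\mathbb P^1$ over $0$ and $1$ are rationally equivalent cycles of degree $sn$. The function $w$ is integral over $F[t]$, so it is regular at their points. Its values there are roots of $\Phi(0,T)$ and $\Phi(1,T)$ respectively. Hence every residue field in the first fibre contains a copy of $L$, and every residue field in the second contains a copy of $E$. By (1), the two fibres push forward to $\langle L\rangle$ and $s\langle E\rangle$. ∎

**The integer $d$ kills $A_0(X)$.** For each finite extension $K/F$, use (a) to choose a separable splitting field $E_K/K$ of degree $\operatorname{ind}A_K$, with $E_F=E$.

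If $K'=K(\alpha)$, then $E_{K'}/K$ is simple. Indeed, it is generated by $\alpha$ and its maximal separable subextension, and the primitive element theorem allows one inseparable generator. Applying Lemma 2 over $K$ and pushing forward to $X$ gives $\langle E_{K'}\rangle\in\mathbb Z\langle E_K\rangle$. Every finite extension is a tower of simple ones, so
$$\operatorname{ind}(A_L)\,\langle L\rangle=\langle E_L\rangle\in\mathbb Z\langle E\rangle\quad\text{for every admissible }L. \tag{2}$$
Since $\operatorname{ind}A_L\mid d$, we get $d\cdot\mathrm{CH}_0(X)\subset\mathbb Z\langle E\rangle$. The degree is injective on $\mathbb Z\langle E\rangle$, so $d\cdot A_0(X)=0$.

**The integer $n/d$ kills $A_0(X)$.** If $L$ is admissible, then (1) over $L$ shows that a rational point generates $\mathrm{CH}_0(X_L)$. So $A_0(X_L)=0$. Pulling back to $X_L$ and pushing forward shows that $[L:F]$ kills $A_0(X)$. It therefore suffices to find, for each prime $p$, an admissible $L$ with $v_p([L:F])=v_p(n/d)$.

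Let $N/F$ be the Galois closure of $E$, with group $G$. Let $Q$ be a Sylow $p$-subgroup of $\operatorname{Gal}(N/E)$, and put $b=v_p(d)$. Since $p^b|Q|$ divides $|G|$, the group $Q$ has index $p^b$ in some $p$-subgroup $Q'$ of $G$. Put $L=N^{Q'}$.

The field $N^Q$ contains $E$ and has degree $p^b$ over $L$. Thus $\operatorname{ind}A_L\mid p^b\mid d$, and $L$ is admissible. Finally $[L:F]=n\,[N^Q:E]/p^b$, and $[N^Q:E]$ is prime to $p$. This proves Theorem A. ∎

*Remark.* Taking degrees in (2) shows that $n/d$ divides the degree of every admissible field. So the index of $X$ is exactly $n/d$, which is [RH, Theorem 3.4].

## 3. Proof of Theorem B

From now on $F$ is infinite. We first find enough rational equivalences over local fields, and then pass to global fields by weak approximation.

### 3.1. Generators and relations

Let $\Lambda(F)$ be the free abelian group on the isomorphism classes of admissible separable extensions of $F$. Call an étale algebra $L=\prod L_i$ admissible if all its factors are. Write $\{L\}=\sum\{L_i\}\in\Lambda(F)$ and $\langle L\rangle=\sum\langle L_i\rangle$. Fix a projective embedding of $X$, and put $r=\dim X\geq1$.

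**Lemma 3.** *Let $Z\subset X$ be a finite reduced subscheme. For all large $\ell$, there are $r$ forms of degree $\ell$ whose zero scheme on $X$ is $Z\sqcup Y$ with $Y$ finite étale. Consequently $\Lambda(F)\to\mathrm{CH}_0(X)$ is surjective.*

*Proof.* For large $\ell$, the forms of degree $\ell$ vanishing on $Z$ generate its ideal sheaf and define an immersion of $X\setminus Z$. Since $X$ is smooth, $r$ general such forms generate the maximal ideal at each point of $Z$. By Bertini's theorem they meet transversally elsewhere. The zero scheme has class $c_1(\mathcal O(\ell))^r$. For the last assertion, compare $Z=\{x\}$ with $Z=\emptyset$. ∎

Let $K/F$ be finite separable. A *family over $K$* is a polynomial $\Phi\in K[t,T]$, monic in $T$ and separable over $K(t)$, such that $X$ has a point over $K(t)[T]/(\Phi)$. For $c\in K$ with $\Phi(c,T)$ separable, put $L_c=K[T]/(\Phi(c,T))$.

The normalized completion of the curve $\Phi=0$ maps to $X$, and its fibre over $c$ is $\operatorname{Spec}L_c$. So $L_c$ is admissible and $\langle L_c\rangle$ is independent of $c$.

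Let $\operatorname{Rel}(F)\subset\Lambda(F)$ be generated by the differences $\{L_c\}-\{L_{c'}\}$, for all families over all $K$. This subgroup maps to zero in $\mathrm{CH}_0(X)$, and we write $\equiv$ for congruence modulo it. The forgetful map $\Lambda(K)\to\Lambda(F)$ sends $\operatorname{Rel}(K)$ into $\operatorname{Rel}(F)$. We also have
$$\{M\}\equiv[M:K]\,\{K\}\quad\text{for admissible separable }K\subset M. \tag{3}$$
To see this, take $\Phi=(1-t)h_0+th_1$, where $h_0$ is the minimal polynomial of a generator of $M/K$, and $h_1$ is a product of $[M:K]$ distinct monic linear factors.

### 3.2. Local fields

**Lemma 4.** *Fix a finite field $\mathbb F_q$ and integers $e,d\ge1$. For every large prime $j$, there are monic $f,g\in\mathbb F_{q^j}[T]$ of degrees $e,d$ such that $f\circ g$ is irreducible.*

*Proof.* Let $\sigma\colon\mathbb A^d\to\mathbb A^{d-1}$ be given by the first $d-1$ elementary symmetric functions of $\lambda_1,\dots,\lambda_d$. It is smooth where the $\lambda_i$ are distinct.

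Its generic fibre is geometrically irreducible. For $d\le2$ this fibre is a line. For $d\geq3$, let $k_1$ be the algebraic closure of $k_0=\overline{\mathbb F}_q(\sigma_1,\dots,\sigma_{d-1})$ in $\overline{\mathbb F}_q(\lambda_1,\dots,\lambda_d)$. A general monic polynomial of degree $d$ has a critical point, so each hyperplane $\lambda_a=\lambda_b$ dominates $\mathbb A^{d-1}$. Restriction therefore embeds $k_1$ in the function field of this hyperplane, and so the transposition $(a\,b)$ acts trivially on $k_1$. Hence $k_1\subset k_0(\sigma_d)$, which forces $k_1=k_0$.

Let $V\subset(\mathbb A^d)^e$ consist of the points whose $ed$ coordinates are distinct and whose $e$ blocks have the same image under $\sigma$. It is nonempty and smooth over $\mathbb A^{d-1}$, with geometrically irreducible generic fibre. So $V$ is geometrically irreducible.

Let $\gamma$ be an $ed$-cycle of the coordinates that permutes the blocks. A geometrically irreducible variety over $\mathbb F_q$ has an $\mathbb F_{q^j}$-point for all large $j$ [LW]. Applying this to the twist of $V$ by $\gamma$ gives a geometric point of $V$ on which the $q^j$-Frobenius acts as $\gamma^j$. For $j$ prime to $ed$, its coordinates are the roots of an irreducible polynomial over $\mathbb F_{q^j}$.

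The $i$-th block is the set of roots of $g-c_i$, where $g$ is monic, $g(0)=0$, and $g$ does not depend on $i$. Frobenius fixes $g$ and permutes the $c_i$. Take $f=\prod(T-c_i)$. ∎

For a place $v$ of a global field $F$, let $F_v^h$ be the separable closure of $F$ in the completion $F_v$. At a finite place this is the henselization. The fields $F_v^h$ and $F_v$ have the same finite separable extensions and Brauer groups. The standard facts of local class field theory used below hold for both [Se, Chs. V, XIII], [Mi, Ch. I, Appendix A].

**Lemma 5.** *Let $F$ be a local field, or one of the henselian or archimedean fields just described. Then every element of degree zero in $\Lambda(F)$ lies in $\operatorname{Rel}(F)$.*

*Proof.* The archimedean case follows from (3). Otherwise let $O$ be the valuation ring, $\pi$ a uniformizer, and $U_e$ the unramified extension of degree $e$. Since $\operatorname{ind}A_L=n/\gcd(n,[L:F])$, a field $L$ is admissible exactly when $n/d$ divides $[L:F]$. By (3), each admissible $\{U_e\}$ is congruent to a multiple of $\{U_{n/d}\}$. So it suffices to prove
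$$\{L\}\equiv\{U_e\}\quad\text{for $L$ admissible and separable of degree }e.$$

Replace $F$ by the maximal unramified subextension of $L$, and $n,d,e$ by their new values. Then $L/F$ is totally ramified and $n\mid ed$. We may assume $e>1$, and by (3) we may assume $n>1$.

*Suppose first that there are monic $f,g\in O[T]$ of degrees $e,d$ with $f\circ g$ irreducible modulo $\pi$.* Then $f$ is also irreducible modulo $\pi$.

The algebra $A$ is equivalent to a cyclic algebra $(\chi,\pi)$, where $\chi$ is a character defining $U=U_n$. Below, a *norm* in a commutative $F$-algebra $B$ means a norm from $B\otimes_F U$. A monic polynomial in $O[T]$ that is irreducible modulo $\pi$, and has degree divisible by $n$, is a norm because its root field contains $U$. This applies to $f\circ g$. Choose another such polynomial $P$, of degree $ne$.

Let $\varpi$ be a uniformizer of $L$. The unit $\varpi^eP(\varpi)/\pi$ is the norm of a unit of the unramified extension $LU/L$, whose valuation ring is $O_U[\varpi]$. Thus
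$$\varpi^eP(\varpi)=\pi Q(\varpi),$$
where $Q\in O[T]$ is the norm of a nonzero polynomial of degree less than $e$. As $\deg Q<\deg P$, the polynomials $P$ and $Q$ are coprime. Put
$$\Phi(t,T)=t^{ne}f(T/t^n)\,P(T)-\pi Q(T).$$
This is monic in $T$. Modulo $\pi$, the polynomials $\Phi(0,T)$ and $\Phi(1,T)$ are $T^eP$ and $fP$. Also $\Phi(0,\varpi)=0$. Hensel's lemma gives
$$L_0\cong L\times U_{ne},\qquad L_1\cong U_e\times U_{ne}.$$

It remains to check that $\Phi$ is a family. Let $M$ be a field factor of $F(t)[T]/(\Phi)$, let $\tau$ be the image of $T$, and put $y=\tau/t^n$. Coprimality gives $P(\tau)\ne0$. If $Q(\tau)=0$, then $f(y)=0$, so $\tau$ and $y\neq0$ are both algebraic over $F$. This is impossible because $t$ is transcendental.

Hence $\pi/f(y)=t^{ne}P(\tau)/Q(\tau)$ is a nonzero norm, and $A_M$ is equivalent to $(\chi,f(y))$. Since $f\circ g$ is a norm, every residue field of $M[W]/(g(W)-y)$ splits this algebra. The degrees of these fields over $M$, counted with multiplicity, sum to $d$. So $\operatorname{ind}A_M\mid d$, as required.

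*In general,* Lemma 4 supplies $f$ and $g$ over $U_j$ for every large prime $j$. For $j\nmid n$, passing to $U_j$ leaves $n,d,e$ unchanged. The case just treated gives $\{LU_j\}\equiv\{U_{ej}\}$, so $j\{L\}\equiv j\{U_e\}$ by (3). Using two different primes $j$ finishes the proof. ∎

Lemmas 3 and 5 prove Theorem B for local fields.

### 3.3. Global fields

Let $F$ be global, and let $S$ be the finite set of places where $A$ is not split. We use the Albert–Brauer–Hasse–Noether theorem: a central simple algebra over a global field is split if it is split at every place. In particular we may assume $S\ne\emptyset$. Base change defines
$$\operatorname{loc}\colon\Lambda(F)\to\bigoplus_{v\in S}\Lambda(F_v^h)=\bigoplus_{v\in S}\Lambda(F_v).$$

**Lemma 6.** *The group $\operatorname{loc}(\operatorname{Rel}(F))$ contains $\bigoplus_{v\in S}\operatorname{Rel}(F_v^h)$.*

*Proof.* Consider a generator $\{L_c\}-\{L_{c'}\}$ coming from a family $\Phi$ over a finite separable extension $K'/F_v^h$. The polynomial $\Phi$, its point of $X$, and $c,c'$ are all defined over some finite separable extension $K/F$ inside $K'$. Enlarge $K$ so that $KF_v^h=K'$. Then $K'=K_w^h$ for a place $w$ above $v$.

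By weak approximation, choose $b,b'\in K$ close to $c,c'$ respectively at $w$, and both close to $c$ at every other place above $S$. By Krasner's lemma, $L_b$ and $L_{b'}$ become isomorphic to $L_c$ and $L_{c'}$ at $w$, and to each other at the other places above $S$. So $\operatorname{loc}(\{L_b\}-\{L_{b'}\})$ is the given generator at $v$ and is zero elsewhere. ∎

**Lemma 7.** *Let $L,L'$ be admissible étale algebras with $L\otimes F_v\cong L'\otimes F_v$ for all $v\in S$. Then $\langle L\rangle=\langle L'\rangle$.*

*Proof.* Translating a point of $X(L)$ by a general element of $A_L^\times$ gives a closed embedding $x\colon\operatorname{Spec}L\to X$. Call its image $Z$. By Lemma 3, there are forms $G_1,\dots,G_r$ of equal degree that cut out a finite étale scheme $Z\sqcup Y$.

*Step 1: raise the degree.* Put $G_i'=G_i\cdot N_{E/F}(H_i)$, where the $H_i$ are general forms over $E$ of one large degree. Each partial intersection of the $G_i$ on $X$ is generically smooth of the expected dimension, since each of its components meets $Z\sqcup Y$. Over $\overline F$, the conjugates of the $H_i$ are independent general forms. So by Bertini's theorem the tuple $G'$ cuts out a finite étale scheme $Z\sqcup Y\sqcup R$.

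Each geometric point of $R$ lies on exactly one conjugate of some $H_i$. Hence the residue fields of $R$ contain copies of $E$, and they split $A$. We take the degree $\ell$ of $G'$ to exceed the length of $Z\sqcup Y$. Then every finite subscheme of that length imposes independent conditions on forms of degree $\ell$.

*Step 2: perturb.* The universal zero scheme over the space of $r$-tuples of forms is finite étale near $G'$. By the implicit function theorem, for each $v\in S$ there is an open $v$-adic neighbourhood $\Omega_v$ of $G'$ on which the isomorphism class of the zero scheme over $F_v$ is constant.

Identify $L'\otimes F_v$ with $L\otimes F_v$. The group $A_{L'}^\times$ is dense in $\prod_{v\in S}(A_{L'}\otimes_F F_v)^\times$, which acts transitively on $\prod_{v\in S}X(L'\otimes F_v)$. So we can choose $x'\in X(L')$ arbitrarily close to $x$ at all $v\in S$.

If $x'$ is close enough, it is an embedding whose image $Z'$ is disjoint from $Y$. Let $\mathcal W$ be the $F$-vector space of $r$-tuples of forms of degree $\ell$ vanishing on $Z'\sqcup Y$. Then $\mathcal W\otimes F_v$ is the kernel of a surjective linear map that depends continuously on $x'$. So it meets $\Omega_v$ when $x'$ is close enough to $x$. Weak approximation in $\mathcal W$ now gives a tuple $G''\in \mathcal W$ lying in every $\Omega_v$.

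*Step 3: compare.* The zero scheme of $G''$ is an étale scheme $Z'\sqcup Y\sqcup R'$. By cancellation, $R'_{F_v}\cong R_{F_v}$ for $v\in S$. So the residue fields of $R'$ split $A$ at every place, and therefore split $A$.

By (2), both $[R]$ and $[R']$ lie in $\mathbb Z\langle E\rangle$. They have the same degree, so they are equal. The zero schemes of $G'$ and $G''$ both have class $c_1(\mathcal O(\ell))^r$. Hence $[Z]=[Z']$. ∎

To finish, let $\alpha\in A_0(X)$. By Lemma 3 it lifts to an element $\xi\in\Lambda(F)$ of degree zero. By Lemmas 5 and 6, we can subtract an element of $\operatorname{Rel}(F)$ to arrange that $\operatorname{loc}(\xi)=0$. Write $\xi=\{L\}-\{L'\}$ with $L,L'$ admissible étale algebras. They are isomorphic over $F_v$ for every $v\in S$, so $\alpha=0$ by Lemma 7. This proves Theorem B. ∎
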